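\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\p{\partial}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\e{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\capa}{cap}

\title{The inverse Bernoulli free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of the coefficient in the one-phase Bernoulli condition $|\nabla u|=Q(x)$ from boundary measurements. In every dimension, a positive continuous $Q$ is uniquely determined by the Cauchy data of the weak solutions whose boundary values are multiples of one fixed function. This function may be supported in an arbitrarily small piece of the boundary, and the flux is measured only there. Solutions that do not minimize the energy cannot be left out: every domain carries two smooth coefficients with the same minimizers for all boundary values. In the plane, classical solutions suffice, and they determine a Lipschitz coefficient with H\"older stability.
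\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a free boundary problem of Bernoulli type, an unknown interface carries both a Dirichlet and a Neumann condition. Such problems describe jets and cavities, optimal insulation, electrochemical machining and flame fronts. They were treated by conformal mapping in the work of Beurling \cite{Beu} and by variational methods in the work of Alt and Caffarelli \cite{AC}; see \cite{CS,FR,FlR} for the theory and its applications. Together with the obstacle problem, the Bernoulli problem is a basic model of the subject. Its energy, however, is not convex, and one boundary value may produce many solutions.

\subsection{One-phase Bernoulli problem}
Throughout, $\Omega\subset\RR^n$, $n\ge2$, is a bounded connected open set with smooth boundary, and $Q\in C(\overline\Omega)$ is positive. Given $g\ge0$ on $\p\Omega$, one looks for $u\ge0$ such that
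\begin{equation}\label{eq:bernoulli}
\begin{cases}
\Delta u=0&\text{in }H_u:=\{x\in\Omega: u(x)>0\},\\
|\nabla u|=Q&\text{on }\p H_u\cap\Omega,\\
u=g&\text{on }\p\Omega.
\end{cases}
\end{equation}
This is the equation for critical points of the energy
\begin{equation}\label{eq:energy}
J_Q(u)=\int_\Omega\bigl(|\nabla u|^2+Q^2\one_{\{u>0\}}\bigr)\,dx.
\end{equation}
Free boundaries may be singular, so we use the weak formulation given by variations of the domain, following \cite{Wei,KW}. For $X\in C_c^1(\Omega;\RR^n)$ put
\[
T_u(X):=\int_\Omega\bigl(|\nabla u|^2\Div X-2\nabla u\cdot DX\,\nabla u\bigr)\,dx.
\]

\begin{definition}\label{def:weak}
A nonnegative $u\in C(\overline\Omega)$ with $u|_{\p\Omega}=g$ is a \emph{weak solution} of \eqref{eq:bernoulli} if it is locally Lipschitz in $\Omega$ and harmonic in $H_u$, and there is $\chi\in BV_{\rm loc}(\Omega;\{0,1\})$ with $\chi=1$ a.e.\ in $H_u$ and
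\begin{equation}\label{eq:weak}
T_u(X)=\int_\Omega Q^2X\cdot dD\chi\qquad\text{for all }X\in C_c^1(\Omega;\RR^n).
\end{equation}
We call $\chi$ the \emph{phase} of $u$, and write $\cS_Q(g)$ for the set of weak solutions.
\end{definition}

When $u$ and $H_u$ are of class $C^1$ up to the free boundary and $\chi=\one_{H_u}$, the identity \eqref{eq:weak} is the condition $|\nabla u|=Q$. We study the following question, which is raised in \cite[Section 3.5.2]{Exc}.

\medskip
\noindent\textbf{Inverse Bernoulli problem.} \emph{Can the coefficient $Q$ be recovered, together with the free boundaries, from measurements on $\p\Omega$?}
\medskip

A solution feels $Q$ only on its own free boundary. Uniqueness therefore requires solutions whose free boundaries reach every part of $\Omega$, and the obvious candidates fail to do so. Let $\Omega$ be the unit ball of $\RR^3$, let $Q=1$, and let $g$ be a constant $\lambda$. The radial solutions are the constant $\lambda$ and the functions $(\rho-\rho^2/|x|)^+$ with $\rho(1-\rho)=\lambda$. Among these, a solution of least energy has either $\rho\ge2/3$ or no free boundary at all. The inner part of the ball is reached only by solutions of higher energy.

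Fix $f\in C^\infty(\p\Omega)$ with $f\ge0$ and $f\not\equiv0$, and a relatively open set $\Gamma\subset\{f>0\}$. A weak solution with boundary value $\lambda f$, $\lambda>0$, is positive and harmonic near $\Gamma$, hence smooth up to $\Gamma$. In the absence of a Dirichlet-to-Neumann map, the measurements are described by the Cauchy data set
\begin{equation}\label{eq:data}
\cC_Q(f,\Gamma):=\bigl\{(\lambda,\p_\nu u|_\Gamma):\lambda>0,\ u\in\cS_Q(\lambda f)\bigr\}.
\end{equation}
Our principal result is the following.

\begin{theorem}\label{thm:main}
Let $Q_1,Q_2\in C(\overline\Omega)$ be positive, and suppose that $\Gamma$ meets every connected component of $\{f>0\}$. If
\[
\cC_{Q_1}(f,\Gamma)\subset\cC_{Q_2}(f,\Gamma),
\]
then $Q_1=Q_2$ in $\Omega$, and $\cS_{Q_1}(\lambda f)=\cS_{Q_2}(\lambda f)$ for all $\lambda>0$.
\end{theorem}

For example, $f$ may be a single bump of arbitrarily small support, and $\Gamma$ any nonempty open subset of $\{f>0\}$. No smallness, geometric or smoothness condition is placed on $Q$.

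The plan of the proof comes from the work of C\^arstea, Lassas, Lu, Oksanen and Zhao \cite{CLLOZ} on the obstacle problem. It has two parts. First, positivity and unique continuation identify, from one pair of Cauchy data, the unknown set on which the equation is linear, however rough that set is. Second, this set is moved through $\Omega$ by varying the amplitude of a single boundary value. In \cite{CLLOZ} the second part relies on the comparison principle: the solutions form a monotone family, which can be differentiated from one side and integrated back. The example above shows that no such family sweeps the domain here. We therefore prescribe where the free boundary should be and treat the amplitude as an unknown. Given a ball, a fixed point argument for a semilinear approximation produces an amplitude and a solution whose phase fills exactly half of the ball. This constraint survives the singular limit and also prevents the limit from degenerating.

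\subsection{Energy minimizers}
One may ask whether the minimizers of \eqref{eq:energy} would suffice if all boundary values were allowed. For the obstacle problem they do, by \cite{CLLOZ}. For the Bernoulli problem they do not.

\begin{theorem}\label{thm:min}
For every $\Omega$ there are distinct positive $Q_1,Q_2\in C^\infty(\overline\Omega)$, both equal to $1$ near $\p\Omega$, with the following property. For every nonnegative $g\in H^{1/2}(\p\Omega)$, the functionals $J_{Q_1}$ and $J_{Q_2}$ have the same minimum and the same minimizers among the $H^1(\Omega)$ functions with trace $g$.
\end{theorem}

Thus even interior observation of all minimizers does not determine $Q$. The reason is that a minimizing free boundary jumps across a sufficiently deep well of $Q$, from whichever direction it arrives.

\subsection{Classical solutions in the plane}
We call a solution of \eqref{eq:bernoulli} \emph{classical} if $K=\{u=0\}$ is a compact subset of $\Omega$, is the closure of a (possibly empty) open set with $C^1$ boundary, and $u\in C^1(\overline{\Omega\setminus K})$. Let $\cD_Q$ be the set of pairs $(u|_{\p\Omega},\p_\nu u|_{\p\Omega})$ of all classical solutions, regarded as a subset of $C^1(\p\Omega)\times C(\p\Omega)$.

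\begin{theorem}\label{thm:plane}
Let $n=2$, $\Omega'\Subset\Omega$ and $\Lambda\ge1$. There are $C,\e_0>0$, depending only on $\Omega,\Omega',\Lambda$, such that the following holds. Let $Q_1,Q_2$ be $\Lambda$-Lipschitz functions with values in $[\Lambda^{-1},\Lambda]$, and let $0<\e\le\e_0$. Suppose that for each element of norm at most $1$ in one of the sets $\cD_{Q_1},\cD_{Q_2}$, the other set has an element at distance at most $\e$. Then
\[
\sup_{\Omega'}|Q_1-Q_2|\le C\e^{1/2}\log(1/\e).
\]
In particular, $\cD_{Q_1}=\cD_{Q_2}$ implies $Q_1=Q_2$ in $\Omega$.
\end{theorem}

The proof uses solutions with one tiny hole, which can be placed anywhere. For $n\ge3$ we do not know whether classical solutions alone determine a general $Q$, and we prove no stability estimate in the setting of Theorem \ref{thm:main}.

\subsection{Literature review}
The closest result is that of \cite{CLLOZ}, where a strictly superharmonic obstacle is recovered from the Dirichlet-to-Neumann map along one ray of boundary values. For the Signorini problem see \cite{Zha} and its references. For the Bernoulli problem, it is pointed out in \cite{Exc} that unique continuation gives the free boundary of a solution from its Cauchy data. This yields $Q$ on one hypersurface. We know of no earlier theorem that determines a general $Q$ in the whole domain. A related issue occurs for semilinear equations, where the nonlinearity is recovered only on the set reached by solutions \cite{IS}.

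The approximation used in Section \ref{sec:inverse} and its gradient estimate are due to Berestycki, Caffarelli and Nirenberg \cite{BCN}. Weiss \cite{Wei} described its limits as pairs $(u,\chi)$ satisfying a domain variation identity, and Kriventsov and Weiss \cite{KW} developed the structure theory of such pairs for constant $Q$. Jerison and Perera \cite{JP} used the approximation to construct mountain pass solutions of a related problem. We include the compactness arguments we need, since our $Q$ is only continuous. The new existence statement is Proposition \ref{prop:sweep}, which places a free boundary in any prescribed ball. The pinning of free boundaries by an oscillating $Q$ is familiar from homogenization \cite{CL}.

Our construction of small holes follows Beurling's conformal approach \cite{Beu}. For constant data, concentrating solutions were studied by Flucher and Rumpf \cite{FlR}. The determination of an unknown boundary from Cauchy data is in general only logarithmically stable \cite{ABRV,DR}, whereas small inclusions can be located much more stably \cite{FV}. Theorem \ref{thm:plane} exploits the latter phenomenon, with the inclusions supplied by the equation itself.

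\medskip
\noindent{\bf Outline of the paper.}
Section \ref{sec:cauchy} shows what one Cauchy pair determines. In Section \ref{sec:inverse} we construct the sweeping solutions and prove Theorem \ref{thm:main}. Theorem \ref{thm:min} is proved in Section \ref{sec:min}, and Theorem \ref{thm:plane} in Section \ref{sec:plane}.

\section{A Cauchy Problem on the Unknown Positivity Set}\label{sec:cauchy}

\subsection{Preliminaries}
If $\chi\in BV_{\rm loc}(\Omega;\{0,1\})$ and $E=\{\chi=1\}$, then De Giorgi's structure theorem \cite[Theorem 15.9]{Mag} gives
\begin{equation}\label{eq:degiorgi}
|D\chi|=\cH^{n-1}|_{\p^*E},
\end{equation}
where $\p^*E$ is the reduced boundary in $\Omega$. If $D\chi=0$ in a ball, then $\chi$ is a.e.\ constant there.

For a weak solution, $D\chi$ vanishes in $H_u$, and by \eqref{eq:weak} also in the interior of $\{u=0\}$. Hence $\supp D\chi$ is part of the free boundary $\p H_u\cap\Omega$.

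\begin{lemma}\label{lem:components}
Let $u\in\cS_Q(g)$. Every connected component $A$ of $H_u$ has a boundary point $p\in\p\Omega$ with $g(p)>0$.
\end{lemma}

\begin{proof}
Otherwise $u=0$ on $\p A$, and the maximum principle gives $u=0$ in $A$.
\end{proof}

\subsection{Determining the solution}
The next proposition is the counterpart of the determination of the non-contact set in \cite{CLLOZ}. Our solutions are continuous, so no capacity argument is required.

\begin{proposition}\label{prop:ucp}
Let $g\in C^\infty(\p\Omega)$ be nonnegative, and let $\Gamma\subset\{g>0\}$ be a relatively open set meeting every component of $\{g>0\}$. Let $u_i\in\cS_{Q_i}(g)$ have phase $\chi_i$, $i=1,2$. If $\p_\nu u_1=\p_\nu u_2$ on $\Gamma$, then
\[
u_1=u_2\ \text{ in }\Omega,\qquad Q_1=Q_2\ \text{ on }\supp D\chi_1.
\]
\end{proposition}

\begin{proof}
Let $A$ be a component of $H_{u_1}$. Choose $p$ as in Lemma \ref{lem:components}, and let $P$ be the component of $\{g>0\}$ containing $p$. Each $q\in P$ has a neighborhood whose intersection with $\Omega$ is connected and lies in $H_{u_1}\cap H_{u_2}$. The union $N$ of these intersections is connected, because $P$ is. It meets $A$, so $N\subset A$. The function $u_1-u_2$ is harmonic in $N$ and has zero Cauchy data on $P\cap\Gamma$. By unique continuation it vanishes in the component $A'$ of $H_{u_1}\cap H_{u_2}$ that contains $N$.

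Clearly $A'\subset A$. If $A'\ne A$, there is a point $x\in A\cap\p A'$. By continuity $u_2(x)=u_1(x)>0$, so $x$ lies in the open set $H_{u_1}\cap H_{u_2}$. This is impossible for a boundary point of one of its components. Hence $u_1=u_2$ in $H_{u_1}$, and by symmetry in $H_{u_2}$. Both functions vanish in the rest of $\Omega$.

Now $T_{u_1}=T_{u_2}$, so $Q_1^2D\chi_1=Q_2^2D\chi_2$ by \eqref{eq:weak}. Put $E_i=\{\chi_i=1\}$. Taking total variations and using \eqref{eq:degiorgi}, we find
\[
Q_1^2\one_{\p^*E_1}=Q_2^2\one_{\p^*E_2}\qquad\cH^{n-1}\text{-a.e.}
\]
Since $Q_1>0$, it follows that $Q_1=Q_2$ at $|D\chi_1|$-almost every point. By continuity the equality holds on $\supp D\chi_1$.
\end{proof}

\section{Inverse Bernoulli Problem}\label{sec:inverse}

Theorem \ref{thm:main} will follow from Proposition \ref{prop:ucp} and the next existence result.

\begin{proposition}\label{prop:sweep}
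Let $Q\in C(\overline\Omega)$ be positive, and let $f\in C^\infty(\p\Omega)$, $f\ge0$, $f\not\equiv0$. For every ball $B\Subset\Omega$ there are $\lambda>0$ and $u\in\cS_Q(\lambda f)$ whose phase satisfies
\[
\int_B\chi\,dx=\tfrac12|B|.
\]
\end{proposition}

\subsection{A semilinear approximation}
Let $\beta(s)=6s(1-s)$ for $0\le s\le1$, and $\beta(s)=0$ otherwise. For $0<\e<1$ set
\[
\beta_\e(s)=\e^{-1}\beta(s/\e),\qquad\Phi_\e(s)=\int_0^s\beta_\e(t)\,dt.
\]
Thus $\Phi_\e(s)=0$ for $s\le0$ and $\Phi_\e(s)=1$ for $s\ge\e$. For $0\le s\le1$ we have $\Phi_1(1-\Phi_1)=s^2(1-s)^2(3-2s)(1+2s)\le\beta(s)$, whence
\begin{equation}\label{eq:twophase}
0\le\Phi_\e(1-\Phi_\e)\le\e\beta_\e.
\end{equation}
For $\lambda\ge0$ we consider solutions $u\in C(\overline\Omega)$ of
\begin{equation}\label{eq:semi}
2\Delta u=Q^2\beta_\e(u)\ \text{ in }\Omega,\qquad u=\lambda f\ \text{ on }\p\Omega.
\end{equation}
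They belong to $W^{2,p}(\Omega)$ for all $p<\infty$, and hence to $C^1(\overline\Omega)$. Let $v$ be the harmonic extension of $f$, so that $v>0$ in $\Omega$. A solution is subharmonic, and it is harmonic where it is negative. Therefore
\begin{equation}\label{eq:trivial}
0\le u\le\lambda v.
\end{equation}
We write $d(x)=\dist(x,\p\Omega)$. In the next two lemmas the constants depend only on $\Omega$ and $\max Q$. In particular they do not depend on $\e$, on $\lambda$, or on the choice of solution.

\begin{lemma}\label{lem:gradient}
Let $u$ solve \eqref{eq:semi}, let $\delta(x)$ be the distance from $x$ to $\{y\in\Omega:u(y)\le\e\}$, and let $d(x)\ge2\e$. Then
\[
|\nabla u(x)|\le C_0\ \text{ if }\delta(x)\le\tfrac12d(x),\qquad
|\nabla u(x)|\le\frac{2n\,u(x)}{d(x)}\ \text{ otherwise}.
\]
\end{lemma}

\begin{proof}
This is the argument of \cite{BCN}. Suppose first that $u(z)\le\e$ and $d(z)\ge\e$. The function $w(y)=u(z+\e y)/\e$ is nonnegative in the unit ball, with $w(0)\le1$ and $0\le\Delta w\le C$. The Harnack inequality and the interior gradient estimate \cite[Chapters 3 and 8]{GT} give $|\nabla u(z)|\le C$. This settles the case $\delta(x)=0$.

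Next let $0<\delta=\delta(x)\le d(x)/2$, and choose $z$ with $u(z)=\e$ and $|z-x|=\delta$. Then $d(z)\ge\e$, so $|\nabla u(z)|\le C$. The function $u-\e$ is positive and harmonic in $B_\delta(x)$. By Harnack's inequality,
\[
u(y)-\e\ge2^{1-n}\,\frac{\delta-|y-x|}{\delta}\,(u(x)-\e),\qquad y\in B_\delta(x).
\]
Letting $y\to z$ along the radius gives $u(x)-\e\le C\delta$. The gradient estimate for positive harmonic functions then yields $|\nabla u(x)|\le n(u(x)-\e)/\delta\le C_0$.

In the remaining case $u$ is positive and harmonic in $B_{d(x)/2}(x)$, and the same gradient estimate applies.
\end{proof}

There is no comparison principle for \eqref{eq:semi}. As a substitute, we show that all solutions stay within a fixed distance of $\lambda v$, however large $\lambda$ is.

\begin{lemma}\label{lem:lower}
Every solution of \eqref{eq:semi} satisfies $u\ge\lambda v-C_1\sqrt d$ in $\Omega$.
\end{lemma}

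\begin{proof}
Let $-\Delta\tau=1$ in $\Omega$ and $\tau=0$ on $\p\Omega$. Then $0<\tau\le Cd$, and Hopf's lemma gives $2\tau+|\nabla\tau|^2\ge c>0$ on $\overline\Omega$. Hence $\psi=\sqrt\tau$ satisfies
\begin{equation}\label{eq:psi}
-\Delta\psi=\tfrac14\tau^{-3/2}\bigl(2\tau+|\nabla\tau|^2\bigr)\ge c\,d^{-3/2}.
\end{equation}
Let $M>0$. The function $\lambda v-u-M\psi$ vanishes on $\p\Omega$. Suppose that it has a positive maximum at $x\in\Omega$. It is strictly subharmonic in $\{u>\e\}$, so $u(x)\le\e$.

Put $r=d(x)/4$, and denote averages over $B_r(x)$ by a bar. The maximality of $x$, the mean value property of $v$, and \eqref{eq:psi} give
\[
\bar u-u(x)\ge M\bigl(\psi(x)-\bar\psi\bigr)\ge cMr^{1/2}.
\]
On the other hand, $\bar u-u(x)\le Cr$. If $r\le\e$, this follows from $\Delta u\le C/\e$. If $r>\e$, every $y\in B_r(x)$ has $d(y)\ge3r$ and $\delta(y)\le r$, so it follows from Lemma \ref{lem:gradient}. Thus $M\le C(\diam\Omega)^{1/2}$. For any larger $M$ we conclude that $\lambda v-u\le M\psi$.
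\end{proof}

\subsection{Placing the free boundary}
Fix a ball $B\Subset\Omega$, and choose $\lambda_*>0$ such that
\begin{equation}\label{eq:lambdastar}
\lambda_*v-C_1\sqrt d\ge1\qquad\text{in }B.
\end{equation}

\begin{lemma}\label{lem:fixed}
For every $0<\e<1$ there are $\lambda_\e\in(0,\lambda_*)$ and a solution $u_\e$ of \eqref{eq:semi} with $\lambda=\lambda_\e$ such that $\int_B\Phi_\e(u_\e)\,dx=\frac12|B|$.
\end{lemma}

\begin{proof}
Let $G$ be the inverse of $-\Delta$ with zero boundary values, and let $\pi$ be the nearest point projection of $\RR$ onto $[0,\lambda_*]$. Write $m(u)=|B|^{-1}\int_B\Phi_\e(u)\,dx$. The map
\[
(u,\lambda)\longmapsto\Bigl(\lambda v-\tfrac12G\bigl(Q^2\beta_\e(u)\bigr),\ \pi\bigl(\lambda+\tfrac12-m(u)\bigr)\Bigr)
\]
sends $C(\overline\Omega)\times[0,\lambda_*]$ continuously into itself. Its image is relatively compact, because $\beta_\e$ is bounded. By Schauder's theorem it has a fixed point $(u,\lambda)$, and $u$ solves \eqref{eq:semi}.

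If $\lambda=0$, then $u=0$ by \eqref{eq:trivial}, and the second component equals $\pi(1/2)>0$. If $\lambda=\lambda_*$, then $u\ge1>\e$ in $B$ by Lemma \ref{lem:lower}, and the second component equals $\pi(\lambda_*-1/2)<\lambda_*$. Neither is possible at a fixed point. Hence $0<\lambda<\lambda_*$, and the second equation reads $m(u)=1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sweep}]
We let $\e\to0$ in Lemma \ref{lem:fixed}, passing to subsequences when needed. By \eqref{eq:trivial} and Lemma \ref{lem:gradient}, the functions $u_\e$ are uniformly Lipschitz on each compact subset of $\Omega$ for small $\e$. So we may assume that $\lambda_\e\to\lambda\in[0,\lambda_*]$, and that $u_\e\to u$ locally uniformly and weakly in $H^1_{\rm loc}(\Omega)$. The limit is nonnegative and locally Lipschitz, and
\[
\lambda v-C_1\sqrt d\le u\le\lambda v.
\]
Thus $u\in C(\overline\Omega)$ and $u|_{\p\Omega}=\lambda f$. On a compact subset of $H_u$ we have $u_\e>\e$ for small $\e$. Therefore $u$ is harmonic in $H_u$.

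We next show that the gradients converge strongly. Let $0\le\eta\in C_c^\infty(\Omega)$. Testing the equation $\Delta u=0$ with $\eta(u-s)^+$ and letting $s\downarrow0$ gives $\int\eta|\nabla u|^2=-\int u\nabla u\cdot\nabla\eta$. Since $u_\e\Delta u_\e\ge0$,
\[
\int\eta|\nabla u_\e|^2\le-\int u_\e\nabla u_\e\cdot\nabla\eta\longrightarrow\int\eta|\nabla u|^2.
\]
Hence $\nabla u_\e\to\nabla u$ in $L^2_{\rm loc}(\Omega)$.

Set $\chi_\e=\Phi_\e(u_\e)$. The identity $\int\eta\,Q^2\beta_\e(u_\e)=2\int u_\e\Delta\eta$ and the bound $\min Q>0$ show that $\beta_\e(u_\e)$ is bounded in $L^1_{\rm loc}(\Omega)$. So is $\nabla\chi_\e=\beta_\e(u_\e)\nabla u_\e$. We may therefore assume that $\chi_\e\to\chi\in BV_{\rm loc}(\Omega)$ in $L^1_{\rm loc}(\Omega)$, and that $\nabla\chi_\e\to D\chi$ weakly as measures. By \eqref{eq:twophase}, $\chi(1-\chi)=0$ a.e. Moreover $\chi=1$ a.e.\ in $H_u$, and $\int_B\chi=\frac12|B|$.

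For $X\in C_c^1(\Omega;\RR^n)$, integration by parts gives
\[
T_{u_\e}(X)=2\int(X\cdot\nabla u_\e)\Delta u_\e\,dx=\int Q^2X\cdot\nabla\chi_\e\,dx.
\]
The left side converges to $T_u(X)$. The right side converges to $\int Q^2X\cdot dD\chi$, because $Q^2X$ is continuous. Thus $u\in\cS_Q(\lambda f)$, with phase $\chi$.

It remains to exclude $\lambda=0$. In that case $u=0$, so $D\chi=0$ by \eqref{eq:weak}. Then $\chi$ equals $0$ a.e.\ in $B$ or $1$ a.e.\ in $B$, which contradicts $\int_B\chi=\frac12|B|$.
\end{proof}

\subsection{Determining the coefficient}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B\Subset\Omega$ be a ball. Proposition \ref{prop:sweep} provides $\lambda>0$ and $u_1\in\cS_{Q_1}(\lambda f)$ whose phase $\chi_1$ is not constant in $B$. Hence $\supp D\chi_1$ meets $B$. By hypothesis there is $u_2\in\cS_{Q_2}(\lambda f)$ with $\p_\nu u_2=\p_\nu u_1$ on $\Gamma$. Proposition \ref{prop:ucp} shows that $Q_1=Q_2$ at some point of $B$. Since $B$ is arbitrary and the coefficients are continuous, $Q_1=Q_2$ in $\Omega$. The equality of the solution sets follows.
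\end{proof}

\begin{remark}
The proof uses only those $Q_1$-solutions that are limits of solutions of \eqref{eq:semi}. So the theorem holds for any narrower notion of solution that admits these limits. If $f>0$ on $\p\Omega$, then $\lambda_*$ in \eqref{eq:lambdastar} can be chosen independently of $B$, and a bounded interval of amplitudes suffices.
\end{remark}

\section{Inverse Problem for Energy Minimizers}\label{sec:min}

\subsection{Preliminaries}
We say that $u\ge0$ is a \emph{minimizer in a ball} if it minimizes the integral \eqref{eq:energy}, taken over that ball, among $H^1$ functions with the same trace. Minimizers exist for every nonnegative trace, and they restrict to minimizers in smaller balls. We use the following results of Alt and Caffarelli \cite[Sections 1--4]{AC}.
\begin{enumerate}
\item[(M1)] A minimizer is nonnegative, subharmonic and locally Lipschitz.
\item[(M2)] Let $0<\theta<1$. If a minimizer in $B_R$ has a free boundary point in $B_{\theta R}$, then $|\nabla u|\le C(n,\theta)\sup_{B_R}Q$ in $B_{\theta R}$.
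\item[(M3)] If $u$ is a minimizer in $B_r(x)$ and $u(x)>0$, then $\sup_{B_r(x)}u\ge c(n)\,r\inf_{B_r(x)}Q$.
\end{enumerate}

\subsection{A region avoided by all free boundaries}

\begin{proposition}\label{prop:hidden}
There is $\eta=\eta(n)\in(0,1/4)$ with the following property. Suppose that $Q\in C(\overline{B_3})$ satisfies
\[
0<Q\le1,\qquad Q=1\ \text{ in }B_3\setminus B_1,\qquad Q\le\eta\ \text{ in }B_{1-\eta}.
\]
Then no minimizer in $B_3$ has a free boundary point in $B_{1/2}$.
\end{proposition}

\begin{proof}
Assume the contrary. Then there are $\eta_j\to0$, coefficients $Q_j$ as above, and minimizers $u_j$ with free boundary points in $B_{1/2}$. By (M2), a subsequence converges uniformly in $B_2$, and weakly in $H^1(B_2)$, to a nonnegative Lipschitz subharmonic function $u$. Applying (M2) in $B_{1-\eta_j}$, with $\theta$ close to $1$, shows that $u=0$ in $\overline{B_1}$.

Let $0<s<1/2$. Since $u_j$ is subharmonic and not identically zero in $B_{1/2}$, it is positive at some point $x$ with $|x|=1+s$. We have $Q_j=1$ in $B_s(x)$, so (M3) gives $\sup_{B_{1+2s}}u_j\ge cs$. The same bound holds for $u$. Hence
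\begin{equation}\label{eq:alpha}
\alpha:=\limsup_{|x|\downarrow1}\frac{u(x)}{|x|-1}\in(0,\infty).
\end{equation}

Next, let $D\Subset B_2$ be a ball, and let $h_j$ be the harmonic function in $D$ with the trace of $u_j$. Using $h_j$ as a competitor gives
\[
\int_D|\nabla(u_j-h_j)|^2\le\int_DQ_j^2\one_{\{u_j=0\}}.
\]
We have $Q_j\to\one_{\{|x|>1\}}$ a.e., and $\limsup_j\one_{\{u_j=0\}}\le\one_{\{u=0\}}$. Since $\int\nabla h_j\cdot\nabla\phi=0$ for $\phi\in C_c^1(D)$, we obtain
\begin{equation}\label{eq:replace}
\Bigl|\int\nabla u\cdot\nabla\phi\Bigr|^2\le\bigl|\{x\in D:u(x)=0,\ |x|>1\}\bigr|\int|\nabla\phi|^2.
\end{equation}

We finish with a standard blow-up at a tangent ball, compare \cite[Chapter 11]{CS}. Choose points $x_k$ along which the upper limit \eqref{eq:alpha} is attained, and put $s_k=|x_k|-1$. Let $O_k$ be a rotation with $O_ke_n=x_k/|x_k|$, and define
\[
w_k(y)=s_k^{-1}u\bigl(O_k(e_n+s_ky)\bigr).
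\]
A subsequence converges locally uniformly in $\RR^n$ to a subharmonic function $w$ with $0\le w\le\alpha y_n^+$ and $w(e_n)=\alpha$. The strong maximum principle in $\{y_n>0\}$ forces $w=\alpha y_n^+$.

Rescaling \eqref{eq:replace}, we get for $\phi\in C_c^1(B_1)$
\[
\Bigl|\int\nabla w_k\cdot\nabla\phi\Bigr|^2\le\bigl|\{y\in B_1:w_k(y)=0,\ |e_n+s_ky|>1\}\bigr|\int|\nabla\phi|^2.
\]
A point with $y_n\ne0$ belongs to the set on the right for only finitely many $k$, so the measure of this set tends to zero. Therefore $\alpha y_n^+$ is harmonic in $B_1$, which contradicts $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
The change $u\mapsto\rho^{-1}u(x_0+\rho\,\cdot)$ takes minimizers to minimizers for the coefficient $Q(x_0+\rho\,\cdot)$. So we may assume that $\overline{B_3}\subset\Omega$. Choose a smooth $Q_1$ with $0<Q_1\le1$, equal to $1$ outside $B_1$ and to $\eta/2$ in $B_{1-\eta}$. Take $\sigma\in C_c^\infty(B_{1/2})$ with
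\[
\sigma\not\equiv0,\qquad\int\sigma=0,\qquad|\sigma|\le\eta^2/8,
\]
and set $Q_2=(Q_1^2+\sigma)^{1/2}$. Proposition \ref{prop:hidden} applies to both coefficients.

Let $u_i$ minimize $J_{Q_i}$ with trace $g$. Then $u_i$ is either positive throughout $B_{1/2}$ or zero throughout $B_{1/2}$. Since $\int\sigma=0$, it follows that $J_{Q_1}(u_i)=J_{Q_2}(u_i)$. Hence
\[
J_{Q_1}(u_1)\le J_{Q_1}(u_2)=J_{Q_2}(u_2)\le J_{Q_2}(u_1)=J_{Q_1}(u_1).
\]
Equality holds throughout, so each $u_i$ minimizes both functionals.
\end{proof}

\section{Inverse Problem for Classical Solutions in the Plane}\label{sec:plane}

In this section $\RR^2=\mathbb C$, and the coefficients satisfy the bounds of Theorem \ref{thm:plane}. All constants, including those in the $O$ notation and in the phrase ``$r$ small'', depend only on $\Omega,\Omega',\Lambda$.

For a classical solution with zero set $K$, the distribution $\mu=\Delta u$ is the measure $Q\,\cH^1|_{\p K}$. We define the harmonic function $V$ in $\Omega$ by
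\begin{equation}\label{eq:riesz}
u(x)=V(x)+\frac1{2\pi}\int\log|x-y|\,d\mu(y).
\end{equation}

\subsection{Solutions with one small hole}

\begin{proposition}\label{prop:hole}
For $x_0\in\Omega'$ and small $r>0$ there is a classical solution such that
\begin{gather}
K\subset B_{2r}(x_0),\qquad|K|=\pi r^2(1+O(r)),\label{eq:holeK}\\
|u|\le Cr\log(1/r),\quad|\nabla u|\le Cr\qquad\text{on }\p\Omega.\label{eq:holebd}
\end{gather}
Moreover $\mu(\Omega)=2\pi a$, where $a=rQ(x_0)(1+O(r))$, and
\begin{equation}\label{eq:holeV}
V(x)=a\log(1/r)+O(a|x-x_0|)\qquad\text{in }\Omega.
\end{equation}
\end{proposition}

\begin{proof}
We construct the conformal map from the exterior of the unit circle $\TT$ onto the exterior of $K$.

Let $\mathcal X$ be the closed subspace of $C^{1/2}(\TT;\mathbb C)$ of functions whose Fourier series contain only the powers $\zeta^{-j}$, $j\ge2$. Each $k\in\mathcal X$ extends holomorphically to $|\zeta|>1$, and $|k(\zeta)|\le\|k\|_\infty|\zeta|^{-2}$. Thus $re^k$ has no residue at infinity. If $\|k\|_\infty\le1$, it has a primitive $\psi_k$, of class $C^1$ in $|\zeta|\ge1$, with
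\begin{equation}\label{eq:primitive}
\psi_k'=re^k,\qquad|\psi_k(\zeta)-x_0-r\zeta|\le Cr\|k\|_\infty|\zeta|^{-1}.
\end{equation}
Every real function $\phi\in C^{3/4}(\TT)$ can be written uniquely as
\[
\phi=P_0\phi+\re\bigl(\overline{P_1\phi}\,\zeta\bigr)+\re S\phi,
\qquad P_0\phi\in\RR,\quad P_1\phi\in\mathbb C,\quad S\phi\in\mathcal X.
\]
The operator $S$ is bounded on $C^{3/4}(\TT)$, by Privalov's theorem on conjugate functions.

Let $\mathcal B$ be the set of $(k,b)\in\mathcal X\times\mathbb C$ with $\|k\|_{C^{1/2}}\le Mr$ and $|b|\le Mr$, where $M$ will be fixed shortly and $Mr$ is small. For $(k,b)\in\mathcal B$ define on $\TT$
\[
\phi=\log\bigl(1+\re(\bar b\zeta)\bigr)-\log\frac{Q(\psi_k(\zeta))}{Q(x_0)},
\]
and put $F(k,b)=(S\phi,\,b-P_1\phi)$. By \eqref{eq:primitive}, $\phi=\re(\bar b\zeta)+\phi_1$, where $\|\phi_1\|_{C^{0,1}}\le C(r+M^2r^2)$ and $C$ is independent of $M$. Since $F(k,b)=(S\phi_1,-P_1\phi_1)$, we can fix $M$ so that $F(\mathcal B)\subset\mathcal B$ for all small $r$. The first component of the image is bounded in $C^{3/4}$, so the image is relatively compact. The map $F$ is continuous, because a uniformly convergent sequence that is bounded in $C^{0,1}$ converges in $C^{3/4}$. Schauder's theorem gives a fixed point.

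At the fixed point, $P_1\phi=0$ and $\re k=\phi-P_0\phi$. Writing $\psi=\psi_k$ and $a=rQ(x_0)e^{-P_0\phi}$, this means
\begin{equation}\label{eq:beurling}
Q(\psi)\,|\psi'|=a\bigl(1+\re(\bar b\zeta)\bigr)\qquad\text{on }\TT,
\end{equation}
and $a=rQ(x_0)(1+O(r))$. Any two points of $\{|\zeta|\ge1\}$ are joined within this set by a path of length at most $\pi/2$ times their distance. As $|\psi'-r|\le Cr^2$, the map $\psi$ is injective. It therefore takes $\{|\zeta|>1\}$ onto the exterior of a $C^1$ Jordan curve. Let $K$ be the compact set bounded by this curve. Then \eqref{eq:holeK} follows from \eqref{eq:primitive}.

The function
\[
U(\zeta)=a\Bigl(\log|\zeta|+\tfrac12\bigl(1-|\zeta|^{-2}\bigr)\re(\bar b\zeta)\Bigr)
\]
is harmonic for $|\zeta|>1$ and vanishes on $\TT$, where its radial derivative is $a(1+\re(\bar b\zeta))$. Put $u=U\circ\psi^{-1}$ outside $K$ and $u=0$ in $K$. By \eqref{eq:beurling}, $|\nabla u|=Q$ on $\p K$.

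To check positivity, let $R=2\diam\Omega$. Points of $\overline\Omega\setminus K$ correspond to $1<|\zeta|\le R/r$. Since $\log t/(t-1)$ is decreasing, in this range
\[
U\ge a\bigl(\log|\zeta|-Mr(|\zeta|-1)\bigr)\ge ar(|\zeta|-1)\Bigl(\frac{\log(R/r)}R-M\Bigr)>0
\]
for small $r$. So $u$ is a classical solution. On $\p\Omega$ we have $c/r\le|\zeta|\le R/r$, which gives \eqref{eq:holebd}. The total mass of $\mu$ is the flux of $U$ through $\TT$, namely $2\pi a$.

Finally, $u$ is defined on all of $\mathbb C$, so \eqref{eq:riesz} defines an entire harmonic function $V$. Its behavior at infinity, read off from \eqref{eq:primitive}, and Liouville's theorem give
\[
V(x)=a\log(1/r)+\frac a{2r}\re\bigl(\bar b(x-x_0)\bigr).
\]
This implies \eqref{eq:holeV}, because $|b|\le Mr$.
\end{proof}

\subsection{Stable determination of the coefficient}
We need two facts about the logarithmic capacity of a compact set $K\subset\mathbb C$ of positive area \cite[Theorems 3.3.4 and 5.3.5]{Ran}. Its equilibrium measure $\omega_K$ satisfies
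\begin{equation}\label{eq:frostman}
\int\log\frac1{|x-y|}\,d\omega_K(x)\le\log\frac1{\capa K}\qquad\text{for all }y\in\mathbb C,
\end{equation}
and P\'olya's inequality states that $|K|\le\pi(\capa K)^2$.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Fix $x_0\in\Omega'$ and put $r=\sqrt\e$. Let $u_1$ be the solution for $Q_1$ given by Proposition \ref{prop:hole}. By \eqref{eq:holebd} its Cauchy data have norm at most $1$. So there is a classical solution $u_2$ for $Q_2$ with
\begin{equation}\label{eq:close}
|u_1-u_2|+|\nabla u_1-\nabla u_2|\le Cr^2\qquad\text{on }\p\Omega.
\end{equation}
Let $K_i,\mu_i,V_i$ be the objects associated with $u_i$.

By Green's formula, $V_i$ is a sum of single and double layer potentials of the Cauchy data of $u_i$, and
\[
\int h\,d\mu_i=\int_{\p\Omega}(h\,\p_\nu u_i-u_i\,\p_\nu h)
\]
for affine $h$. Hence \eqref{eq:close} and Proposition \ref{prop:hole} give
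\begin{equation}\label{eq:moments}
\sup_\Omega|V_1-V_2|\le Cr^2,\qquad\mu_2(\Omega)=2\pi a(1+O(r)),\qquad\Bigl|\int(x-x_0)\,d\mu_2\Bigr|\le Cr^2.
\end{equation}
In particular $K_2\ne\emptyset$. Let $\omega=\mu_2/\mu_2(\Omega)$. Evaluating \eqref{eq:riesz} at a zero of $u_2$, and using \eqref{eq:holeV} and \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:potential}
\int\log\frac r{|x-y|}\,d\omega(y)=O\bigl(|x-x_0|+r\log(1/r)\bigr),\qquad x\in K_2.
\end{equation}

We first locate $K_2$. The function $|\nabla u_2|$ is subharmonic in $\Omega\setminus K_2$. It is at most $\Lambda$ on $\p K_2$, and at most $Cr\le\Lambda$ on $\p\Omega$. So $|\nabla u_2|\le\Lambda$ in $\Omega$. Testing $\Delta u_2=\mu_2$ with a cutoff function of the ball $B_s(x)$ gives $\mu_2(B_s(x))\le Cs$, that is, $\omega(B_s(x))\le Cs/r$. Consequently
\[
\int\log^+\frac r{|x-y|}\,d\omega(y)=\int_0^r\omega(B_s(x))\,\frac{ds}s\le C.
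\]
The right side of \eqref{eq:potential} is bounded, so
\[
\int\log^+\frac{|x-y|}r\,d\omega(y)\le C,\qquad x\in K_2.
\]
By Chebyshev's inequality there is $C_2$ such that $\omega(B_{C_2r}(x))>1/2$ for every $x\in K_2$. Any two of these balls intersect, and hence $\diam K_2\le2C_2r$. By \eqref{eq:moments}, the barycenter of $\omega$ is within $Cr$ of $x_0$. Therefore
\begin{equation}\label{eq:located}
K_2\subset B_{Cr}(x_0).
\end{equation}

Now the right side of \eqref{eq:potential} is $O(r\log(1/r))$. We integrate \eqref{eq:potential} with respect to $\omega_{K_2}$ and use \eqref{eq:frostman}. This gives $\log(r/\capa K_2)\ge-Cr\log(1/r)$. By P\'olya's inequality,
\begin{equation}\label{eq:area}
|K_2|\le\pi r^2\bigl(1+Cr\log(1/r)\bigr).
\end{equation}

It remains to relate the areas to the coefficients. With $X=x-x_0$, the vector field
\[
Y_i=2(X\cdot\nabla u_i)\nabla u_i-|\nabla u_i|^2X
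\]
is divergence free in $\Omega\setminus K_i$. On $\p K_i$ we have $\nabla u_i=Q_i\nu_i$, where $\nu_i$ is the outer normal of $K_i$. By the divergence theorem, \eqref{eq:holeK} and \eqref{eq:located},
\[
\int_{\p\Omega}Y_i\cdot\nu=\int_{\p K_i}Q_i^2X\cdot\nu_i=\int_{K_i}\Div(Q_i^2X)=2Q_i(x_0)^2|K_i|\,(1+O(r)).
\]
By \eqref{eq:holebd} and \eqref{eq:close}, the left sides for $i=1$ and $i=2$ differ by $O(r^3)$. Inserting \eqref{eq:holeK} and \eqref{eq:area} and dividing by $2\pi r^2$, we arrive at
\[
Q_1(x_0)^2\le Q_2(x_0)^2+Cr\log(1/r).
\]
The same argument applies with the indices exchanged. Since $r=\sqrt\e$ and $Q_i\ge\Lambda^{-1}$, the estimate follows. If $\cD_{Q_1}=\cD_{Q_2}$, we let $\e\to0$ and then exhaust $\Omega$ by sets $\Omega'$.
\end{proof}

\end{document}
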